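\documentclass[twoside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Global Characterization of Area Distances\\ among Improper Affine Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The graph of the area distance to a convex plane curve is an indefinite improper affine sphere, and Craizer, Alvim and Teixeira gave a local converse. In this paper we prove a global converse. If a positive $C^2$ solution of $\det(D^2f)=-1$ vanishes with its gradient on the boundary of an arbitrary proper plane domain, then the domain is strictly convex, its boundary is $C^1$, and $f$ is its area distance. This remains true with isolated singularities and is false in the class $C^{1,1}$. We also characterize the area distance of every convex domain, bounded or not and with no smoothness: it is the supremum of the smooth compactly supported functions with $\det(D^2g)\ge -1$. The local converse is sharpened to a necessary and sufficient condition.
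\end{abstract}

\section{Introduction}

The area distance from a point to a convex plane curve is half of the least area cut off by a line through the point. It is used in computer vision to define affine erosions and skeletons (\cite{Moisan}, \cite{Niethammer}). Up to a factor it is the halfspace depth of the enclosed region, and its superlevel sets are the convex floating bodies (\cite{NSW}).

Where it is of class $C^2$, the area distance satisfies the hyperbolic Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det(D^2f)=-1
\end{equation}
(see \cite{STV}), so its graph is an indefinite improper affine sphere. The main theorem of Craizer, Alvim and Teixeira \cite{CAT} is a local converse: such a sphere, if its Pick invariant does not vanish, is locally the graph of an area distance. The curve is built for the given piece of surface, and the theorem does not say how to recognize a whole area distance. This is the question that we answer here.

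Let us recall what is known. Every smooth indefinite improper affine sphere is locally represented by a \emph{pair} of plane curves, which need not be convex or related to each other (\cite{CTS}; see also \cite{Nakajo}). The Cauchy problem along a given regular curve is treated in \cite{Milan14} and \cite{MM15}. Spheres with a prescribed smooth or analytic singular curve, in particular a planar one, are reconstructed in \cite{Milan13}, \cite{MM14} and \cite{DZ}. In these works the curve and its regularity are part of the data. The area distance is also known to be the viscosity solution of a nonlocal first order equation (\cite{MFM}).

Our main result is Theorem \ref{Global}. Take any domain $\Omega\neq\R^2$ and any positive $C^2$ solution $f$ of \eqref{MA} in $\Omega$ such that $f$ and $\nabla f$ tend to zero at $\partial\Omega$. Nothing is assumed about the shape, topology or regularity of $\Omega$, the growth of $f$, or the Pick invariant. We prove that $\partial\Omega$ is a strictly convex $C^1$ curve and that $f$ is its area distance. The theorem also allows a singular set, as closed curves require. When the singularities are isolated, the only new solutions are the area distances of centrally symmetric closed curves. This can be compared with the classifications of \cite{Jorgens} and \cite{GMM} for $\det(D^2f)=+1$ in punctured planes. Uniqueness fails for $C^{1,1}$ solutions, and we show that, on a convex domain, quasi-concavity is exactly what restores it.

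For an arbitrary convex domain $K$, the area distance may have a large singular set and its gradient need not vanish at the boundary. The equation still determines it. We prove in Theorem \ref{Envelope} that it equals
$$
\sup\{\,g\ :\ g\in C^\infty_c(K),\ \det(D^2g)\ge-1\,\}.
$$
Thus a formula of Perron type holds, although the equation is hyperbolic. As for the local question, Theorem \ref{Local} replaces the hypothesis on the Pick invariant by a necessary and sufficient condition.

Section 2 contains the tools on asymptotic lines. In section 3 we collect the properties of area distances and settle the local question. Section 4 proves the global characterization, and section 5 deals with weak solutions and arbitrary convex curves.

\smallskip\noindent{\bf Notation.} We write $R(x,y)=(-y,x)$, so that $[X,Y]=\langle RX,Y\rangle$ is the determinant of two plane vectors. The area of a set $A$ is $|A|$. A domain is a non-empty connected open set. A \emph{solution} is a $C^2$ function satisfying \eqref{MA}. A function is quasi-concave if its superlevel sets are convex.

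\section{Improper affine spheres}

\subsection{Basics}

Let $f$ be a solution on an open set $U$. As in \cite{CAT}, consider the maps
$$
\pi_1(p)=p+R\nabla f(p),\qquad \pi_2(p)=p-R\nabla f(p).
$$
We call the ordered pairs $(\pi_1(p),\pi_2(p))$ the \emph{$f$-chords}. So $(a,b)$ is an $f$-chord if and only if its midpoint $p$ lies in $U$ and $\nabla f(p)=\frac12R(b-a)$. The next lemma is the representation of \cite{CTS}, which we need in the class $C^2$.

\begin{lemma}\label{Chart}
Each point of $U$ has a neighborhood, called a chart, which is the diffeomorphic image of a rectangle under
\begin{equation}\label{midpoint}
p(u,v)=\tfrac12(\alpha(u)+\beta(v)),
\end{equation}
where $\alpha,\beta$ are embedded $C^1$ arcs, $[\alpha',\beta']\neq0$, and all the pairs $(\alpha(u),\beta(v))$ are $f$-chords.
\end{lemma}

\begin{proof}
The matrix $RD^2f$ has trace $0$ and determinant $-1$, hence eigenvalues $\pm1$. So $D\pi_1$ and $D\pi_2$ have rank one and distinct kernels. For suitable linear functions $\lambda_1,\lambda_2$, the functions $u=\lambda_1\circ\pi_1$ and $v=\lambda_2\circ\pi_2$ are local $C^1$ coordinates with $\ker du=\ker D\pi_1$ and $\ker dv=\ker D\pi_2$. Thus $\pi_1=\alpha(u)$ and $\pi_2=\beta(v)$.
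\end{proof}

Conversely, given two $C^1$ arcs, the function $F$ defined up to a constant by
\begin{equation}\label{F}
4F(u,v)=[\beta(v),\alpha(u)]+\int^v[\beta,\beta']-\int^u[\alpha,\alpha']
\end{equation}
satisfies $dF=\frac12[\beta-\alpha,dp]$. Where $[\alpha',\beta']\ne0$, the locally defined function $f=F\circ p^{-1}$ has gradient $\frac12R(\beta-\alpha)$. Differentiation gives
\begin{equation}\label{Hess}
D^2f\,\alpha'=-R\alpha',\qquad D^2f\,\beta'=R\beta',
\end{equation}
so $f$ is a solution. Formulas \eqref{Hess} hold for any family of $f$-chords $(\alpha(u),\beta(v))$ with $\alpha,\beta$ regular $C^1$ arcs, and they force $[\alpha',\beta']\neq0$.

\subsection{Propagation along asymptotic lines}

The components of the level sets of $\pi_1$ form one family of asymptotic lines. They are $C^1$ curves, properly embedded in $U$. By Lemma \ref{Chart}, the image of $D\pi_1$ is constant along each of them and transversal to it. Hence \emph{some linear function is strictly monotone along each of these lines}. In particular, the line is not closed and its two ends cannot converge to the same point.

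\begin{lemma}\label{Rectangle}
Let $\alpha,\beta$ be continuous curves defined on compact intervals $I,J$, and let $G\subset I\times J$ be the set where $(\alpha(u),\beta(v))$ is an $f$-chord. If $G$ is closed and contains two adjacent sides of $I\times J$, then $G=I\times J$. The set $G$ is closed whenever all the midpoints \eqref{midpoint} lie in $U$.
\end{lemma}

\begin{proof}
The last statement is clear. If $(a,b')$ and $(a',b)$ are $f$-chords with midpoints in the same chart, then $(a,b)$ is an $f$-chord. Assume first that all the midpoints lie in $U$. Take a grid through any given point of $I\times J$, so fine that $p$ maps each cell into a chart. Starting from the two sides, we find by induction that all its vertices are in $G$.

In general, we may assume that $I=J=[0,1]$ and that the two sides meet at $(0,0)$. The set of $t$ with $I\times[0,t]\subset G$ contains $0$ and is closed. By the first case it is open in $J$.
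\end{proof}

One missing point does not stop this propagation.

\begin{lemma}\label{Removable}
Let $\alpha,\beta$ be $C^1$ arcs with $[\alpha',\beta']\ne0$ on $[-1,1]^2$, and assume that $p(u,v)\in U$ for $(u,v)\ne(0,0)$. If $G$ contains two adjacent sides of the square, then it contains every $(u,v)\neq(0,0)$.
\end{lemma}

\begin{proof}
Let the sides be $u=-1$ and $v=-1$. By Lemma \ref{Rectangle} and continuity, $G$ contains every $(u,v)\neq(0,0)$ with $u\le0$ or $v\le0$. For small $\delta>0$, a chart at $p(0,\delta)$ gives a regular $C^1$ arc $\tilde\alpha$ on $[-\eps,\eps]$, equal to $\alpha$ for $u\le 0$, such that the pairs $(\tilde\alpha(u),\beta(\delta))$ are $f$-chords.

The map $\tilde p(u,v)=\frac12(\tilde\alpha(u)+\beta(v))$ has the same value and derivative as $p$ at the origin, and $U$ contains a punctured neighborhood of $p(0,0)$. So, if $\delta$ and then $\eps$ are small, $\tilde p$ maps $[-\eps,\eps]\times(0,\delta]$ into $U$. By Lemma \ref{Rectangle}, $(\tilde\alpha(u),\beta(v))$ is an $f$-chord for all these parameters.

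For small $s>0$ we have $p(s,s)=\tilde p(u_s,v_s)$ with $u_s,v_s=s+o(s)$. At this point, therefore, $\pi_1=\tilde\alpha(u_s)$ and $\pi_2=\beta(v_s)$. Exchanging the roles of the arcs, we also get $\pi_1=\alpha(u_s')$ with $u_s'=s+o(s)$. Then $p(s,s)=p(u_s',v_s)$, which implies $u_s'=s$ and $\alpha(s)=\tilde\alpha(u_s)$. Hence $(s,v)\in G$ for $0<v\le\delta$, and $G$ contains $[0,\eta]^2\setminus\{(0,0)\}$ for some $\eta>0$. To finish, apply Lemma \ref{Rectangle} to $[\eta,1]\times[0,\eta]$ and then to $[0,1]\times[\eta,1]$.
\end{proof}

\section{Inner area distances}

\subsection{Definition and properties of the area distance}

For an open set $K$ and a point $p\in K$, define
$$
f_K(p)=\tfrac12\inf\{\,|K\cap H|\ :\ H\text{ is a closed half-plane with }p\in\partial H\,\}.
$$
If $K$ is convex, this is the area distance to the curve $\partial K$. It is infinite when $K$ contains a line, and in this section $K$ is a convex domain containing no line. By the Brunn-Minkowski inequality, $\sqrt{f_K}$ is an infimum of concave functions. So $f_K$ is quasi-concave and locally Lipschitz.

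The \emph{cap} of an oriented chord $(a,b)$ of $\partial K$ is the part of $K$ on its right. A chord through $p$ is \emph{minimal at $p$} if its cap has area $2f_K(p)$. Such chords exist by lower semicontinuity of the area. The following facts are known (\cite{Moisan}, \cite{Niethammer}, \cite{CAT}).

\begin{lemma}\label{Minimal}
Let $(a,b)$ be minimal at $p$. Then $p=\frac12(a+b)$ and
\begin{equation}\label{super}
f_K(p+w)\le f_K(p)+\tfrac12[b-a,w]+o(|w|).
\end{equation}
In particular, $\nabla f_K(p)=\frac12R(b-a)$ if $f_K$ is differentiable at $p$. If $\partial K$ is $C^1$, its positively oriented tangents at $a$ and $b$ satisfy $[\tau_a,\tau_b]\ge0$.
\end{lemma}

\begin{proof}
Let $\rho$ be the radial function of $K$ about $p$. The chord of direction $\theta$ has a cap of area $A(\theta)=\frac12\int_{\theta-\pi}^\theta\rho^2$, so $A'=0$ means $\rho(\theta)=\rho(\theta-\pi)$. In the $C^1$ case we then have
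$$
0\le A''=\rho(\theta)\big(\rho'(\theta)-\rho'(\theta-\pi)\big)=[da/d\theta,\,db/d\theta].
$$
Translating the line by $w$ gives \eqref{super}.
\end{proof}

\begin{lemma}\label{Unique}
Let $\Gamma\subset\partial K$, and let $e$ be a vector such that, for each $x\in\Gamma$, we have $x+se\in K$ for small $s>0$. Then a point of $K$ bisects at most one segment with endpoints in $\Gamma$.
\end{lemma}

\begin{proof}
Two such segments are the diagonals of a parallelogram in $\overline K$. For one of its vertices $x$, the point $x-se$ is in the parallelogram for small $s>0$. Since $x+se\in K$, we get $x\in K$, a contradiction.
\end{proof}

We say that $K\neq\R^2$ is \emph{regular} if it is strictly convex with $C^1$ boundary. In this case, let $C:\R\to\partial K$ be the positively oriented arc length parameterization, periodic if $K$ is bounded. Its tangent angle $\vartheta$ is strictly increasing. Put
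$$
m(u,v)=\tfrac12(C(u)+C(v)),\qquad T=\{(u,v):0<\vartheta(v)-\vartheta(u)<\pi\},
$$
$$
\Delta(u,v)=\{(s,t):u<s<t<v\}.
$$
The map $m$ is a local diffeomorphism on $T$. Formula \eqref{F}, with $\alpha=\beta=C$ and $F(u,u)=0$, gives half of the area of the cap of $(C(u),C(v))$. By Lemma \ref{Minimal}, the parameters $(u,v)$ of a minimal chord lie in $\overline T$, so that $\Delta(u,v)\subset T$. We call \emph{skeleton} of $K$ the set of points of $K$ near which $f_K$ is not $C^2$.

\begin{proposition}\label{Regular}
Let $K$ be regular.
\begin{enumerate}
\item We have $f_K\circ m=F$ near the diagonal of $T$. The points of $K$ close to $C(t)$ are of the form $m(u,v)$ with $u<v$ close to $t$.
\item The skeleton is closed in $\R^2$, $f_K$ is a solution outside it, and $f_K$ and $\nabla f_K$ tend to zero at each point of $\partial K$.
\item If $(C(u),C(v))$ is a minimal chord, then $m(\Delta(u,v))$ does not meet the skeleton.
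\item The skeleton is empty if $K$ is unbounded. It reduces to the center if $K$ is centrally symmetric.
\end{enumerate}
\end{proposition}

\begin{proof}
(1), (2). By strict convexity, the chords bisected by $p$ shrink to $C(t)$ as $p\to C(t)$. By Lemma \ref{Unique} there is then only one, and it is minimal when oriented with the small cap on its right. This proves (1) and the statements about the boundary. Where $f_K$ is $C^2$, the map $\pi_1$ takes values in $\partial K$, so its Jacobian $1+\det(D^2f_K)$ vanishes.

(3). Let $D=F-f_K\circ m\ge0$. Take $u\le s<t\le v$, and let $(a,b)$ be minimal at $q=m(s,t)$. Since $b$ lies to the left of the tangent line at $C(t)$,
$$
\tfrac12[b-q,C'(t)]\le\tfrac12[C(t)-q,C'(t)]=F_t(s,t).
$$
By \eqref{super}, $D$ is non-decreasing in $t$. Using $a$ and $C(s)$, we see in the same way that it is non-increasing in $s$. As $D(u,v)=0$, we get $f_K\circ m=F$ on $\Delta(u,v)$, and so $f_K$ is $C^2$ on its image.

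(4). If $K$ is unbounded, apply Lemma \ref{Unique} with $\Gamma=\partial K$ and $e$ the direction of a ray in $K$. Here $[C',e]>0$, so $T=\{u<v\}$. We obtain $m(T)=K$ and $f_K\circ m=F$ on $T$.

Now let $K=-K$ and $p\neq0$. If $x$ is an endpoint of a chord bisected by $p$, then $x$ and $x-2p$ lie on $\partial K$. By strict convexity there are at most two such $x$. So the chord is unique, and its tangents are not parallel because its endpoints are not antipodal. Thus $m(T)=K\setminus\{0\}$ and $f_K\circ m=F$ on $T$. At $0$ all chords are minimal, and $f_K$ is not differentiable.
\end{proof}

\subsection{Local characterization}

An \emph{asymptotic rectangle} of a solution $f$ is a set $Q=p(I\times J)$ as in Lemma \ref{Chart}, with $I$ and $J$ compact intervals of any size. An arc is \emph{convex} if its tangent angle is monotone.

\begin{theorem}\label{Local}
For an asymptotic rectangle $Q$ of a solution $f$, the following are equivalent:
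\begin{enumerate}
\item There are a sign, an affine function $\ell$ and a convex domain $K\supset Q$ such that $\pm f+\ell=f_K$ on $Q$.
\item The asymptotic lines in $Q$ are convex, that is, $\alpha$ and $\beta$ are convex.
\end{enumerate}
\end{theorem}

For smooth $f$, the Pick invariant $j$ is the product of the curvatures of $\alpha$ and $\beta$ and a non-vanishing factor (\cite{CAT}, section 2.2). So, unless $j$ vanishes identically on $Q$, the condition says that $j$ does not change sign.

\begin{proof}
Changing the sign of $f$ exchanges $\alpha$ and $\beta$. Adding $\langle Rw,\cdot\rangle$ replaces them by $\alpha-w$ and $\beta+w$. If (1) holds, Lemma \ref{Minimal} shows that translates of $\alpha$ and $\beta$ lie on $\partial K$, which gives (2).

Assume (2), and orient both arcs so that their tangent angles $\theta_\alpha,\theta_\beta$ are non-decreasing. Choose the sign so that $[\alpha',\beta']>0$. We may then assume $0<\theta_\beta-\theta_\alpha<\pi$ on $I\times J$. Choose $w$ so that the vector from the last point of $\alpha$ to the first point of $\beta$ is the sum of the tangent vectors at these points. Join the two points by a parabolic arc with these tangent directions, and prolong the free ends by tangent rays.

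The tangent angle of the resulting curve is non-decreasing and varies by less than $\pi$. So, after a rotation, the curve bounds the epigraph $K$ of a convex function on $\R$. The point $p(u,v)$ lies in $K$, and by Lemmas \ref{Minimal} and \ref{Unique} its minimal chord is $(\alpha(u),\beta(v))$. Hence $f_K$ and the modified $f$ have the same gradient almost everywhere in $Q$, and differ by a constant.
\end{proof}

In the arXiv version of \cite{CAT}, the local theorem is stated with a constant in place of $\ell$ and for a general parameter domain. Both points need the amendment made above. A constant is not enough, because subtracting a tangent plane from $f$ creates a critical point, while $\nabla f_K$ never vanishes in $K$. The shape of the domain matters as well.

\begin{example}
Let $\alpha(u)=(u,u^2/2)$ and $\beta(v)=(2v,v^2)$. The map \eqref{midpoint} is an embedding of $\{u<v\}$ and defines a solution with $j\ne0$. Restrict it to a thin neighborhood of the segment $v=u+1$, $0\le u\le3$. If translates of both arcs were on one convex curve, their points with equal outer normals would coincide. Then $\beta(t)-\alpha(t)$ would be constant for $1\le t\le3$, which is false. So no function $\pm f+\ell$ is an area distance there.
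\end{example}

\section{Global characterization of area distances}

In this section we show that the equation and the boundary conditions determine both the nature of the curve and the solution.

\begin{theorem}\label{Global}
Let $\Omega\ne\R^2$ be any domain, and let $\Sigma\subset\Omega$ be closed in $\R^2$, possibly empty. Let $f$ be a positive solution on $U=\Omega\setminus\Sigma$ such that $f$ and $\nabla f$ tend to zero at each point of $\partial\Omega$. Then:
\begin{enumerate}
\item $\Omega$ is strictly convex, $\partial\Omega$ is $C^1$, and $f=f_\Omega$ near $\partial\Omega$.
\item If $\Sigma$ is discrete, or more generally if all its accumulation points lie in the skeleton of $\Omega$, then $f=f_\Omega$ on the whole of $U$.
\item If $\Sigma$ is discrete, then either $\Omega$ is unbounded and all the singularities are removable, or $\Omega$ is bounded and centrally symmetric and its center is the only non-removable singularity.
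\end{enumerate}
\end{theorem}

By Proposition \ref{Regular}, every regular domain occurs in (1) and (2), with $\Sigma$ its skeleton, and every regular domain listed in (3) occurs there. In particular, the solutions with $\Sigma=\emptyset$ are exactly the area distances of the unbounded regular domains.

\subsection{Some properties of the solution near the boundary}

We keep the hypotheses of the theorem and extend $f$ by zero outside $\Omega$. The extension is $C^1$ on $\R^2\setminus\Sigma$. The maps $\pi_1,\pi_2$ are continuous there and equal to the identity outside $\Omega$.

\begin{lemma}
The domain $\Omega$ is convex.
\end{lemma}

\begin{proof}
Suppose not. Shortening a polygonal path, we find a triangle with two sides in $\Omega$ whose third side meets $\Omega^c$. Prolonging the two sides slightly, we may assume that the interior of the triangle meets $\Omega^c$. Put the third side on $y=0$, with the triangle above it. For small $\eps>0$, the maximum of $y+\eps x^2$ on the part of $\Omega^c$ in the triangle is attained at an interior point $a$ of the triangle. Let $\lambda$ be the affine function that vanishes at $a$ and has there the same gradient as $y+\eps x^2$. Then $\lambda<0$ on $\Omega^c\setminus\{a\}$ near $a$.

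Let $B$ be a small closed disk centered at $a$ and disjoint from $\Sigma$. Since $f>0$ on $\partial B\cap\{\lambda\ge0\}$, the function $f-\delta\lambda$ is positive on $\partial B$ for small $\delta>0$. It vanishes at $a$, so it has an interior minimum. At that point $\nabla f\neq0$, so the point is in $U$, and $D^2f\ge0$. This contradicts \eqref{MA}.
\end{proof}

A \emph{first ray} at $a\in\partial\Omega$ is an injective continuous curve $\beta:[0,1]\to\R^2$, regular and $C^1$ on $(0,1]$, such that $\beta(0)=a$ and $(a,\beta(v))$ is an $f$-chord for $v>0$. \emph{Second rays} are defined with the pairs $(\beta(v),a)$. A reflection of the plane exchanges the two notions.

\begin{lemma}\label{Ray}
There is a first ray at each $a\in\partial\Omega$.
\end{lemma}

\begin{proof}
Let $B$ be a closed disk centered at $a$ and disjoint from $\Sigma$. The set $Z=B\cap\pi_1^{-1}(a)$ is compact and $Z\setminus\{a\}\subset U$. We claim that $Z$ meets $\partial B'$ for every concentric disk $B'\subset B$. Otherwise the degree $\deg(\pi_1,B',q)$ would be constant for $q$ near $a$. By Lemma \ref{Chart}, $\pi_1(U)$ has area zero. For $q$ outside this set, the degree is $1$ if $q\notin\overline\Omega$ and $0$ if $q\in\Omega$. Both cases occur near $a$ because $\Omega$ is convex, and the claim follows.

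An asymptotic line in $\pi_1^{-1}(a)$ that meets $B$ must meet $\partial B$, since its two ends cannot both converge to $a$. The compact set $Z\cap\partial B$ is covered by finitely many charts, each meeting at most one of these lines. So there are finitely many of them, and by the claim an end of one of them accumulates at $a$. This end eventually leaves each compact set $Z\cap\partial B'\subset U$, so it converges to $a$. Its image under $p\mapsto2p-a$ is a first ray.
\end{proof}

The positivity of $f$ decides which asymptotic sectors can have a vertex on the boundary.

\begin{lemma}\label{Sector}
Let $\alpha$ be regular and $C^1$ on $[0,1]$. Let $\beta$ be continuous on $[0,1]$, and regular and $C^1$ on $(0,1]$. Assume that $\alpha(0)=\beta(0)\in\partial\Omega$ and that $(\alpha(u),\beta(v))$ is an $f$-chord for all $(u,v)\neq(0,0)$. Then $[\alpha',\beta']<0$.
\end{lemma}

\begin{proof}
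By \eqref{Hess}, $[\alpha',\beta']$ does not vanish on $[0,1]\times(0,1]$. Suppose that it is positive, so that the tangent angles satisfy $\theta_\alpha<\theta_\beta<\theta_\alpha+\pi$. Move $\alpha(0)$ to the origin and rotate so that $\min\theta_\alpha=0$. Then $\beta$ is a graph $x=\varphi(y)$ traversed upwards, and $\alpha=(x(u),y(u))$ has $y'\ge0$.

For small $u$, the function $d(u)=x(u)-\varphi(y(u))$ is increasing. Indeed, $d'=[\alpha',(\varphi',1)]>0$ where $y>0$, and $d'=x'>0$ on an initial interval where $y=0$. So $d(u)>0$ for $u>0$. Consider the horizontal $f$-chord from $\alpha(u)$ to $(\varphi(y(u)),y(u))$. At its midpoint $\nabla f=(0,-d(u)/2)$, and the height of this midpoint is non-decreasing. Thus $f$ is non-increasing along a path in $U$ that starts from $\partial\Omega$. This contradicts $f>0$.
\end{proof}

\begin{proposition}\label{Boundary}
The domain $\Omega$ is regular. For each $t$, the pairs $(C(u),C(v))$ with $u<v$ close to $t$ are $f$-chords.
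\end{proposition}

\begin{proof}
Let $\beta$ be any first ray at $a\in\partial\Omega$. Shorten it so that it lies in an open disk centered at $a$ and disjoint from $\Sigma$. A chart gives an embedded regular $C^1$ arc $\alpha:[-\eps,\eps]\to\R^2$ with $\alpha(0)=a$ such that the pairs $(\alpha(u),\beta(1))$ are $f$-chords. We may assume that $\alpha$ lies in the same disk and avoids $\beta(1)$, and we orient it so that $[\alpha',\beta'(1)]>0$.

A limit of $f$-chords $(\alpha(u),\beta(v))$ is again an $f$-chord unless its midpoint lies on $\partial\Omega$. In that case its two endpoints coincide, because $\nabla f=0$ there. So consider the compact set
$$
E=\{u:\alpha(u)\in\beta([0,1])\cap\partial\Omega\},
$$
and define $\sigma:E\to[0,1)$ by $\alpha(u)=\beta(\sigma(u))$. This function is continuous and injective, and $\sigma(0)=0$. The closedness hypothesis of Lemma \ref{Rectangle} holds in every rectangle that avoids the graph of $\sigma$.

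Fix $u_2\in(0,\eps]$, and let $u_1$ be the point of $E\cap[0,u_2]$ where $\sigma$ attains its maximum $v_1$. By Lemma \ref{Rectangle}, all the parameters in $[0,u_2]\times(v_1,1]$ give $f$-chords. Passing to the limit, so do those in $[0,u_2]\times\{v_1\}$ other than $(u_1,v_1)$. If $u_1<u_2$, the rectangle $[u_1,u_2]\times[v_1,1]$ contradicts Lemma \ref{Sector}. Hence $u_1=u_2$.

It follows that $[0,\eps]\subset E$ and that $\sigma$ is increasing there. So $\alpha([0,\eps])=\beta([0,\sigma(\eps)])$ is an arc of $\partial\Omega$, and $(\alpha(u),\alpha(u'))$ is an $f$-chord for $0\le u<u'\le\eps$. By \eqref{F} and the boundary condition, the value of $f$ at its midpoint is half of the signed area enclosed by the arc and the chord. As $f>0$, the arc is positively oriented.

We have proved that every first ray at $a$ begins with an arc of $\partial\Omega$ following $a$, on which all positively ordered pairs are $f$-chords. By reflection, every second ray at $a$ begins with an arc of $\partial\Omega$ preceding $a$, with the same property.

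Since $\sigma$ is continuous and injective and maps $[0,\eps]$ onto $[0,\sigma(\eps)]$, the set $E$ misses some interval $[-\delta,0)$. By Lemma \ref{Rectangle} and a passage to the limit, all the parameters in $[-\delta,0)\times[0,1]$ give $f$-chords. Taking $v=0$, we see that $\alpha|_{[-\delta,0]}$, traversed backwards, is a second ray. Therefore $\alpha$ parameterizes $\partial\Omega$ on both sides of $a$, and $\partial\Omega$ is $C^1$. For $u<u'$ near $0$, we have shown that $(\alpha(u),\alpha(u'))$ is an $f$-chord in each of the cases $0\le u$, $u'\le0$ and $u<0<u'$. The midpoints of these pairs lie in $\Omega$, so $\partial\Omega$ contains no segment.
\end{proof}

\subsection{Proof of Theorem \ref{Global}}

By Proposition \ref{Boundary}, $f\circ m$ and $F$ have the same differential near the diagonal, where both vanish. With Proposition \ref{Regular}(1), this proves (1).

Call $(s,t)\in T$ \emph{exceptional} if $m(s,t)\in\Sigma$. We claim that, if $(u,v)\in\overline T$ and $m(\Delta(u,v))$ contains no accumulation point of $\Sigma$, then $(C(s),C(t))$ is an $f$-chord for every non-exceptional $(s,t)\in\Delta(u,v)$.

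Since $m$ is locally injective on $T$ and $\Sigma$ does not approach $\partial\Omega$, there are finitely many exceptional pairs with both entries in a compact subinterval of $(u,v)$. Choose $u<t_0<\dots<t_n<v$, with $t_0$ and $t_n$ as close to $u$ and $v$ as we wish, so that no $t_i$ is an entry of an exceptional pair of $\Delta(u,v)$. Consider the cells $Q_{ij}=[t_i,t_{i+1}]\times[t_j,t_{j+1}]$, $i\le j$. If the partition is fine enough, each cell contains at most one exceptional pair. Moreover, by Proposition \ref{Boundary}, all the pairs $s<t$ in the cells with $j-i\le1$ give $f$-chords. For $j-i\ge2$, two adjacent sides of $Q_{ij}$ belong to $Q_{i+1,j}$ and $Q_{i,j-1}$. The claim follows by induction on $j-i$, using Lemma \ref{Rectangle} or Lemma \ref{Removable} in each cell.

To prove (2), take $p\in U$ and a chord $(C(u),C(v))$ minimal at $p$. By Proposition \ref{Regular}(3), the claim applies. So $f\circ m-F$ has zero differential on the complement of a closed discrete subset of $\Delta(u,v)$. This complement is connected, and the function tends to zero at the diagonal, so it vanishes. By continuity, $f(p)=F(u,v)=f_\Omega(p)$.

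To prove (3), let $\Sigma$ be discrete and $\Omega$ bounded. By the claim and continuity, every $(u,v)\in\overline T$ with $m(u,v)\in U$ gives an $f$-chord. For $a\in\partial\Omega$, let $a^*$ be the other boundary point with parallel tangent. Both $(a,a^*)$ and $(a^*,a)$ have parameters in $\overline T$. They cannot both be $f$-chords, so their common midpoint lies in $\Sigma$. It depends continuously on $a$, hence it is constant, and $\Omega$ is centrally symmetric. The remaining statements follow from (2) and Proposition \ref{Regular}(4). \qed

\subsection{Examples}

Positivity cannot be dropped, as $f=xy$ on $\R^2\setminus\{0\}$ shows. Neither can the condition on the gradient, as $f=xy-1$ on $\{x>0,\ xy>1\}$ shows. The next example proves that $C^2$ cannot be replaced by $C^{1,1}_{loc}$, and that (2) needs some hypothesis on $\Sigma$. It uses the surgery that creates branch points on surfaces of constant negative curvature (see \cite{SV}): one asymptotic sector is replaced by three.

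\begin{example}\label{Branch}
Let $K=\{y>\sqrt{1+x^2}\}$. For $s\ge\sqrt2$, put
$$
A(s)=(-\sqrt{s^2-1},s),\quad \tilde B(s)=(\sqrt2/s,s),\quad \tilde A(s)=(-\sqrt2/s,s),\quad B(s)=(\sqrt{s^2-1},s).
$$
The arcs $A$ and $B$ lie on $\partial K$, and $\tilde A$ and $\tilde B$ start at the same points as $A$ and $B$. The derivatives of the abscissae lie, in the order displayed, in $(-\infty,-1)$, $(-1,0)$, $(0,1)$ and $(1,\infty)$. So, for each of the pairs $(A,B)$, $(A,\tilde B)$, $(\tilde A,\tilde B)$ and $(\tilde A,B)$, the abscissa of the midpoint \eqref{midpoint} is strictly monotone when its height is fixed. The midpoint map is thus a diffeomorphism of a closed quadrant onto a curved sector with vertex $(0,\sqrt2)$. The last three sectors tile the first one, from left to right.

In each of the three sectors, replace $\nabla f_K$ by the field $\frac12R(\beta-\alpha)$ of the corresponding pair. The fields match along the four edges, and each is the gradient of a solution. We obtain a function $g\in C^{1,1}_{loc}(K)$ that equals $f_K$ outside the sector of $(A,B)$, in particular near $\partial K$, and is a solution outside four curves. It is positive, since $g_y>0$ in the sectors. But $g\neq f_K$, because $\tilde A$ does not lie on $\partial K$.
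\end{example}

\section{Area distances of arbitrary convex curves}

We now allow corners, segments and skeletons of any kind.

\begin{theorem}\label{Envelope}
For every convex domain $K$ and every $p\in K$,
$$
f_K(p)=\sup\{\,g(p)\ :\ g\in C_c^\infty(K),\ \det(D^2g)\ge-1\,\}.
$$
\end{theorem}

The inequality $g\le f_K$ comes from an integral identity, which also applies to weak solutions. The opposite inequality requires a smoothing of $f_K$ that respects the bound on the determinant.

\subsection{Total variation along a line}

\begin{proposition}\label{Variation}
Let $\Omega$ be open, and let $g\in C^1(\R^2)\cap W^{2,2}_{loc}(\Omega)$ vanish with its gradient outside $\Omega$. Let $H$ be a closed half-plane such that $\Omega\cap H$ is bounded. If $\det(D^2g)\ge-1$ almost everywhere in $\Omega$, then
$$
\int_{\partial H}|dg|\le|\Omega\cap H|,
$$
where the left side is the total variation of $g$ along the line. Equality holds if $\det(D^2g)=-1$ almost everywhere in $\Omega$.
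\end{proposition}

\begin{proof}
Let $H=\{y\le0\}$. For $\eps>0$, put
$$
w=\sgn(g_x)\,(|g_x|-\eps)_+,\qquad \psi=\sgn(w)\min\{|w|,(-y)_+\},
$$
$$
A=H\cap\{|w|>|y|\},\qquad B=H\cap\{0<|w|\le|y|\}.
$$
The function $\psi$ is in $W^{1,2}$ and has compact support in $\Omega$. Hence $\int(\psi_xg_{yy}-\psi_yg_{xy})=0$. Almost everywhere, the integrand equals $\partial_y|w|$ on $A$, $\det(D^2g)$ on $B$, and zero elsewhere. Therefore
\begin{equation}\label{identity}
\int_{\partial H}|w|\,dx=\int_H\partial_y(|w|+y)_+=\int_A(\partial_y|w|+1)=|A|-\int_B\det(D^2g).
\end{equation}
The right side is at most $|A|+|B|=|H\cap\{|g_x|>\eps\}|$, with equality if the determinant is $-1$. Now let $\eps\to0$. For the case of equality, note that $\nabla g_x=0$ almost everywhere on $\Omega\cap\{g_x=0\}$, so this set has area zero.
\end{proof}

\begin{corollary}\label{Comparison}
Let $g$ be as in Proposition \ref{Variation}, with $\det(D^2g)\ge-1$ almost everywhere in $\Omega$.
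\begin{enumerate}
\item If $\Omega$ is bounded or convex, then $|g|\le f_\Omega$ in $\Omega$.
\item Let $\Omega$ be convex and contain no line, and let $\det(D^2g)=-1$ almost everywhere in $\Omega$. Then $g=f_\Omega$ if and only if $g$ is quasi-concave in $\Omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $p\in\Omega\cap\partial H$. If $|\Omega\cap H|$ is finite, then $\Omega\cap H$ is bounded and $2|g(p)|\le\int_{\partial H}|dg|$. This gives (1).

In (2), assume that $g$ is quasi-concave, and take a chord minimal at $p$. The variation of $g$ along it is twice the maximum of $g$ on it, so this maximum is $f_\Omega(p)$. If it is attained at $q$, then $f_\Omega(q)\ge g(q)=f_\Omega(p)$ by (1), and the chord is minimal at $q$ too. By Lemma \ref{Minimal}, both $p$ and $q$ are its midpoint. Thus $g(p)=f_\Omega(p)$. The converse holds because $f_\Omega$ is quasi-concave.
\end{proof}

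\subsection{Some properties of the area distance of an analytic oval}

In this subsection $K$ is bounded, $\partial K$ is analytic with positive curvature, and $f=f_K$. Then $f(p)=\min_\theta V(\theta,p)$, where $V$, half of the area to the right of the line through $p$ with direction $\theta$, is analytic on $\R\times K$. A minimum of a compact smooth family is locally semiconcave, and its superdifferential $D^+f(p)$ is the convex hull of the gradients of the minimizing functions (\cite{CS}, section 3.4). Here these gradients are the vectors $\frac12R(b-a)$, with $(a,b)$ minimal at $p$.

\begin{lemma}\label{Dichotomy}
If $\xi\in D^+f(p)$, then $p+R\xi\in\partial K$ or $f-\langle\xi,\cdot\rangle$ has a local maximum at $p$.
\end{lemma}

\begin{proof}
Let $p=0$. If $\xi$ is an extreme point of $D^+f(0)$, then $R\xi$ is the first endpoint of a minimal chord. If $\xi$ is an interior point, then $f(q)-f(0)-\langle\xi,q\rangle\le-c|q|+O(|q|^2)$ with $c>0$.

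In the remaining case, $\xi$ is interior to a boundary segment whose endpoints $\xi_1,\xi_2$ come from minimal chords $(a_1,b_1)$ and $(a_2,b_2)$. These chords lie on distinct lines. For otherwise $f(0)=|K|/4$, all chords through $0$ are minimal, and $D^+f(0)=R\overline K$ has no boundary segment. Put $\tau=a_2-a_1=b_1-b_2$, so that $\xi_1-\xi_2=R\tau$. We claim that there are smooth functions $\phi_i\ge f$ near $0$ with
$$
\phi_i(0)=f(0),\qquad\nabla\phi_i(0)=\xi_i,\qquad D^2\phi_i(0)(\tau,\tau)<0.
$$

By symmetry, take $i=1$. One of $a_2,b_2$ lies to the right of the first chord. Reflecting the plane and reversing the chords if necessary, assume that it is $a_2$. Choose linear coordinates of determinant one in which $a_1=(-1,0)$, $b_1=(1,0)$ and the tangent at $a_1$ is vertical. Then $\tau$ has positive abscissa and negative ordinate. Let $\phi_1(q)$ be half of the area of $K$ to the right of the line from $q=(x,y)$ to $b_1$. This line meets the tangent at $a_1$ at height $2y/(1-x)$, so
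$$
\phi_1(q)=f(0)+\frac{y}{1-x}+O(|y|^3)=f(0)+y+xy+O(|q|^3).
$$
The claim follows.

Now write $q=s\tau+tR\tau$. The vectors $\xi_1-\xi$ and $\xi_2-\xi$ are multiples of $R\tau$ with opposite signs. Choosing $i$ according to the sign of $t$, we get
$$
f(q)-f(0)-\langle\xi,q\rangle\le-c|t|-cs^2+O(|st|+t^2+|s|^3),
$$
with $c>0$. The right side is not positive for small $q$.
\end{proof}

\begin{lemma}\label{Collar}
There is $M>0$ such that $|D^2f(R\nabla f,R\nabla f)|\le Mf$ near $\partial K$.
\end{lemma}

\begin{proof}
By Proposition \ref{Regular}, it suffices to consider $p=m(u,v)$ with $d=v-u$ small. As the curvature is positive, $f(p)$ is comparable to $d^3$ and $[C'(u),C'(v)]$ to $d$. The determinants of $R\nabla f=\frac12(C(u)-C(v))$ with $C'(u)$ and $C'(v)$ are $O(d^2)$. Hence $R\nabla f=sC'(u)+tC'(v)$ with $s,t=O(d)$. By \eqref{Hess},
$$
D^2f(R\nabla f,R\nabla f)=-2st\,[C'(u),C'(v)]=O(d^3).
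$$
\end{proof}

\subsection{Proof of Theorem \ref{Envelope}}

By Corollary \ref{Comparison}, the supremum is at most $f_K(p)$. For the other inequality, write $K$ as an increasing union of bounded convex domains $K_n$ with analytic boundary of positive curvature. Then $f_{K_n}(p)\to f_K(p)$. Indeed, if $f_{K_n}(p)\le c$ for all large $n$, the compact sets of half-planes $H$ with $p\in\partial H$ and $|K_n\cap H|\le2c$ are nested and non-empty, and a common element gives $f_K(p)\le c$.

So we may assume that $K$ and $f=f_K$ are as in the previous subsection. It is enough to approximate $f$ uniformly by functions $g\in C_c^\infty(K)$ with $\det(D^2g)\ge-\kappa$, where $\kappa>1$ is arbitrarily close to $1$, for then we can divide by $\sqrt\kappa$. Fix $\eta>0$.

\subsubsection{Cutting off near the boundary}

Take $c\in(0,\eta)$ so small that $f$ is a solution on $\{f<c\}$ and Lemma \ref{Collar} holds there. Since $\int_0ds/s=\infty$, there is a convex, piecewise polynomial $C^2$ function $\Phi$ with $\Phi=0$ near $0$, $\Phi'=1$ on $[c/2,\infty)$ and $s\Phi''(s)\le\eta/M$. Let $h=\Phi\circ f$, extended by zero. It has compact support in $K$, and $|h-f|\le\eta$. On $\{f<c\}$,
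$$
\det(D^2h)=-\Phi'(f)^2+\Phi'(f)\Phi''(f)\,D^2f(R\nabla f,R\nabla f)\ge-1-\eta.
$$
So $h$ is $C^2$ with $\det(D^2h)\ge-1-\eta$ on the open set $O=\{f<c\}\cup K^c$, and $h-f$ is constant near every other point. In particular $h$ is Lipschitz, and $h-\frac\Lambda2|p|^2$ is concave on $\R^2$ for some $\Lambda>0$.

\subsubsection{Rounding the skeleton}

For $0<\eps<1/\Lambda$, consider the sup-convolution (see \cite{LL})
$$
h^\eps(z)=\max_p\Big(h(p)-\frac{|z-p|^2}{2\eps}\Big).
$$
It tends uniformly to $h$ and has compact support in $K$ for small $\eps$. The maximum is attained at a unique point $p=p(z)$, and $\xi=\nabla h^\eps(z)=(p-z)/\eps$ belongs to $D^+h(p)$. Semiconcavity gives
$$
\langle z-z',p(z)-p(z')\rangle\ge(1-\eps\Lambda)|p(z)-p(z')|^2.
$$
So $p(z)$ is monotone and Lipschitz with constant $L=(1-\eps\Lambda)^{-1}$, and $h^\eps\in C^{1,1}$. Writing $S=D^2h^\eps$, we have $Dp=I+\eps S$ and $0\le\det(Dp)\le L^2$ almost everywhere. By Lemma \ref{Dichotomy}, each $z$ falls in one of the following cases.
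\begin{enumerate}
\item $p\in O$. Then $S=D^2h(p)\,Dp$, and $\det S\ge-(1+\eta)L^2$.
\item $p+R\xi\in\partial K$. By the area formula, the Jacobian of the Lipschitz map $z\mapsto p+R\xi$ vanishes at almost every such $z$. Diagonalizing $S$, one sees that this Jacobian is $\det(I+\eps S+RS)=\det(Dp)+\det S$. So $\det S\ge-L^2$.
\item $h-\langle\xi,\cdot\rangle$ has a local maximum at $p$. For $z'$ near $z$ and $p'=p(z')$,
$$
h^\eps(z')\le h(p)+\langle\xi,p'-p\rangle-\frac{|z'-p'|^2}{2\eps}\le h(p)+\langle\xi,z'-p\rangle+\frac\eps2|\xi|^2,
$$
with equality at $z'=z$. So $S\le0$ if it exists at $z$, and $\det S\ge0$.
\end{enumerate}
Fix $\eps$ so small that $G=h^\eps$ has compact support in $K$, $|G-h|\le\eta$ and $\det(D^2G)\ge-1-2\eta$ almost everywhere.

\subsubsection{Smoothing}

The bound on the determinant is not a convex condition, so we need the structure of $G$ before mollifying. We use the following facts about globally subanalytic sets and functions (\cite{vdDM}). The class contains the piecewise polynomial functions and the restrictions of analytic functions to compact polyhedra. It is stable under composition, differentiation, and taking maxima or minima over a variable. Each function in it is $C^2$ on the strata of a finite $C^2$ stratification. Finally, $\dim(\overline X\setminus X)<\dim X$ for each non-empty set $X$ in the class, and a projection of a set of dimension one has only finitely many infinite fibers.

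By construction, $G$ is in this class. So, away from a finite set $Z$, it is $C^2$ except along finitely many disjoint embedded $C^2$ arcs with endpoints in $Z$. Apply the dimension statements to the graph of $D^2G$ over the complement of the arcs and of $Z$. After enlarging $Z$, the bounded function $D^2G$ has finitely many cluster values at each point of the arcs. The cluster values from one side form a connected set, so $D^2G$ has one-sided limits $S_+$ and $S_-$. They agree on the tangent vector of the arc, since $\nabla G$ is continuous. Hence $S_+-S_-$ has rank at most one, and the determinant is affine on the segment $[S_-,S_+]$.

We next remove the points of $Z$. Let $\ell$ be the affine function tangent to $G$ at $z_0\in Z$, and put $r=|z-z_0|$. Replace $G$ by $\ell+\chi\,(G-\ell)$, where $\chi$ is smooth, takes values in $[0,1]$, vanishes near $z_0$, equals $1$ outside a small disk, and satisfies $r|\nabla\chi|+r^2|D^2\chi|\le\delta$. A slowly varying function of $\log r$ has these properties. Since $G\in C^{1,1}$, the new Hessian is $\chi D^2G+O(\delta)$. With small disks and small $\delta$, we obtain $\tilde G\in C^{1,1}$, compactly supported in $K$, with $|\tilde G-G|\le\eta$ and $\det(D^2\tilde G)\ge-1-3\eta$ almost everywhere. Near every point, $\tilde G$ is either $C^2$ or has the two-sided structure just described.

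Now mollify $\tilde G$. If the radius of mollification tends to zero and $z_n\to z$, the Hessians at $z_n$ accumulate only on the segment $[S_-,S_+]$ of $\tilde G$ at $z$, which is a single matrix where $\tilde G$ is $C^2$. On this segment the determinant is at least $-1-3\eta$. By compactness, a sufficiently fine mollification $g\in C_c^\infty(K)$ satisfies $\det(D^2g)\ge-1-4\eta$ and $|g-f|\le4\eta$. \qed

\begin{corollary}
Every $g\in C^2_c(\R^2)$ satisfies
$$
\max|g|\le\tfrac14\,|\supp g|\ \big(\max(-\det D^2g)\big)^{1/2},
$$
and the constant $\frac14$ is optimal.
\end{corollary}

\begin{proof}
If $\det(D^2g)\ge-\kappa$ with $\kappa>0$, apply Corollary \ref{Comparison} to $g/\sqrt\kappa$ and $\Omega=\{g\ne0\}\cup\{\nabla g\ne0\}$, and use $f_\Omega\le|\Omega|/4$. Optimality follows from Theorem \ref{Envelope} at the center of a disk.
\end{proof}

\section{Conclusions}

The link between area distances and indefinite improper affine spheres is global. For classical solutions, positivity and vanishing Cauchy data force the boundary to be a strictly convex $C^1$ curve and the solution to be its area distance. For an arbitrary convex curve, the area distance is the upper envelope of the compactly supported subsolutions of the same equation.

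Two questions are left open. We have not determined which non-discrete singular sets outside the skeleton are removable in Theorem \ref{Global}; Example \ref{Branch} shows that curves need not be. We have also not considered weak solutions below the class $W^{2,2}_{loc}$.

\end{document}
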